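# Manhattan Curves for Surfaces with Cusps via a Renewal Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kao proved that the Manhattan curve of two boundary-preserving isomorphic extended Schottky representations is real analytic, and strictly convex unless the representations are conjugate. We give an elementary proof. Cutting words at a long power of one generator leads to a scalar renewal equation, and analyticity follows from Rouché's theorem. The argument covers the whole curve, so rigidity reduces to comparing two half-planes. No thermodynamic formalism is used.

**Contents.** 1. Introduction. 2. Preliminaries. 3. Extended Schottky Surfaces. 4. The Manhattan Curve. 5. Appendix.

## 1. Introduction

The aim of this paper is to prove the analyticity and rigidity theorems of Kao [K1] by working directly with the Poincaré series. The tools are three identities for $2\times2$ matrices, the expansion of a finite product, and Rouché's theorem.

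We begin with notation. Let $\rho_1,\rho_2$ be Fuchsian (discrete and faithful) representations of $G=\pi_1S$ in $\mathrm{PSL}(2,\mathbb R)$. Put $S_i=\rho_i(G)\backslash\mathbb H$ and $D=[0,\infty)^2\setminus\{0\}$. Fix $o_1,o_2\in\mathbb H$ and write
$$d^{a,b}(\gamma)=a\,d(o_1,\rho_1(\gamma)o_1)+b\,d(o_2,\rho_2(\gamma)o_2).$$

**Definition 1.** For $(a,b)\in D$, let $\delta^{a,b}$ be the critical exponent of the Poincaré series $r\mapsto\sum_{\gamma\in G}e^{-r d^{a,b}(\gamma)}$. The numbers $\delta_1=\delta^{1,0}$ and $\delta_2=\delta^{0,1}$, which lie in $(0,1]$, are the topological entropies of $S_1$ and $S_2$.

**Definition 2 (The Manhattan Curve).** The *Manhattan curve* $\mathcal C$ is the boundary of
$$\Omega=\Big\{(a,b)\in\mathbb R^2:\ \sum_{\gamma\in G}e^{-d^{a,b}(\gamma)}<\infty\Big\}.$$

Burger [Bu] introduced this curve and showed that it is $C^1$ for convex cocompact representations. Sharp [Sh] proved analyticity. Kao [K1] admitted cusps by coding the geodesic flow with a countable Markov shift and applying the pressure theory of Mauldin–Urbański and Sarig. Analyticity has since been established for finite area surfaces [K2], cusped quasi-Fuchsian and Hitchin representations [BCK, BCKM], and strongly hyperbolic metrics [CT2]. These proofs rest on the analyticity of pressure, and so on the spectral theory of transfer operators. The recent works [RW, KOZ] avoid that theory in much greater generality, and obtain $C^1$ regularity.

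Throughout, we assume that

- $\rho_1$ satisfies the *extended Schottky condition* (Definition 3), and
- $\rho_2\circ\rho_1^{-1}$ is *type-preserving*: $\rho_1(\gamma)$ is parabolic exactly when $\rho_2(\gamma)$ is.

In [K1] it is also assumed that $\rho_2$ is extended Schottky and that this isomorphism preserves the peripheral structure. We do not need these assumptions.

**Theorem A.** *The Manhattan curve is a convex real analytic curve through $(\delta_1,0)$ and $(0,\delta_2)$. More precisely, there is a convex real analytic function $\theta:\mathbb R\to\mathbb R$ with $\Omega=\{(y+x,y-x):y>\theta(x)\}$. Moreover, $\mathcal C\cap D=\{(a,b)\in D:\delta^{a,b}=1\}$.*

**Theorem B.** *If $\rho_1$ and $\rho_2$ are conjugate in $\mathrm{Isom}(\mathbb H)$, then $\mathcal C$ is a straight line. Otherwise $\mathcal C$ is strictly convex.*

*Remark.* The statement in [K1] says "conjugate in $\mathrm{PSL}(2,\mathbb R)$". Orientation-reversing isometries have to be allowed, since a representation and its mirror image have the same Poincaré series. Below, "conjugate" always refers to $\mathrm{Isom}(\mathbb H)$.

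We also recover the two rigidity corollaries of [K1]. Let $l_i(\gamma)$ be the translation length of $\rho_i(\gamma)$. Let $\mathrm{Per}_1(T)$ be the set of primitive hyperbolic conjugacy classes with $l_1\le T$.

**Corollary C (Bishop–Steger rigidity).** *For $(a,b)\in D$,*
$$\delta^{a,b}=\lim_{T\to\infty}\frac1T\log\#\{\gamma\in G:d^{a,b}(\gamma)\le T\}.$$
*Moreover $\delta^{1,1}\le\delta_1\delta_2/(\delta_1+\delta_2)$, with equality if and only if $\rho_1$ and $\rho_2$ are conjugate.*

**Corollary D (Thurston's rigidity).** *The intersection number*
$$\mathrm I(S_1,S_2)=\lim_{T\to\infty}\frac{\sum_{\mathrm{Per}_1(T)}l_2}{\sum_{\mathrm{Per}_1(T)}l_1}$$
*exists and is at least $\delta_1/\delta_2$, with equality if and only if $\rho_1$ and $\rho_2$ are conjugate.*

The idea behind Theorem A is to cut each word wherever a fixed long power $t$ of one generator occurs. Pieces separated by $t$ hardly interact, so the series is a small perturbation of a geometric series. The cusps enter only through the fact that $\sum n^{-2(a+b)}$ converges on an *open* set of parameters.

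Several ingredients are borrowed.

- The expansion in Section 4.1 is Mayer's. Grouping its terms into connected intervals is the device of Brydges–Spencer [BS].
- Coarse-graining a one-dimensional system until such an expansion converges is the strategy of Cassandro–Olivieri [CO]. Renewal structures for one-dimensional Gibbs states appear in Lalley [L] and Berbee [Be].
- Estimate (3.2) is a form of strong hyperbolicity [NS], and Lemma 4 plays the role of the critical gap of [DOP].
- The link between the asymptotic directions of $\mathcal C$ and ratios of lengths, which underlies Theorem B, appears in [CT1].

Our contribution is to combine these into a direct proof.

The paper is organized as follows. Section 2 collects standard facts, and Section 3 contains the geometric estimates. Section 4 derives the renewal equation and proves the main results. The appendix proves the counting statements in the corollaries and recovers Kao's Bowen formula. It is not needed for Theorems A and B.

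## 2. Preliminaries

### 2.1. Exponential Sums

Write $s=(a,b)$ and $\|s\|=|a|+|b|$. Consider a countable sum $f(s)=\sum_xe^{-s\cdot\lambda_x}$ with $\lambda_x\in\mathbb R^2$. By Hölder's inequality, $\log f$ is convex. Bounded changes of the $\lambda_x$ do not affect where $f$ converges.

On a square, each term is at most the sum of its values at the four vertices. Hence, if $f$ is finite on an open set $V\subset\mathbb R^2$, it converges absolutely and locally uniformly on $V+i\mathbb R^2$, and is holomorphic there.

### 2.2. Hyperbolic Surfaces

We use the disk model. For $u=\begin{pmatrix}\alpha&\beta\\ \bar\beta&\bar\alpha\end{pmatrix}\in\mathrm{SU}(1,1)$, put $[u]=\alpha$. Then $|\beta|<|[u]|=\cosh\frac12d(0,u0)$, and $u0=\beta/\bar\alpha$, $u^{-1}0=-\beta/\alpha$. Direct computation gives
$$|ux-u0|=|[u]|^{-2}\,|x-u^{-1}0|^{-1}\qquad(|x|=1),\tag{2.1}$$
$$[uv]=[u][v]\big(1-(u^{-1}0)\,\overline{(v0)}\big),\tag{2.2}$$
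$$[uvw][v]-[uv][vw]=u_{12}w_{21}\det v=u_{12}w_{21}.\tag{2.3}$$

Define
$$\ell_i(\gamma)=2\log|[\rho_i(\gamma)]|\ge0,\qquad \ell=(\ell_1,\ell_2),\qquad l=(l_1,l_2).$$
For $E\subset G$ put $Q_E(s)=\sum_{\gamma\in E}e^{-s\cdot\ell(\gamma)}$. Since $\ell_i(\gamma)$ differs from $d(o_i,\rho_i(\gamma)o_i)$ by a bounded amount, $\Omega=\{Q_G<\infty\}$.

As $|n|\to\infty$, we have $\ell_i(\gamma^n)=|n|\,l_i(\gamma)+O(1)$ for hyperbolic $\gamma$, and $\ell_i(\gamma^n)=2\log|n|+O(1)$ for parabolic $\gamma$. So $Q_{\langle\gamma\rangle}$ converges exactly on the open half-plane
$$H_\gamma=\begin{cases}\{s\cdot l(\gamma)>0\},&\gamma\text{ hyperbolic},\\ \{a+b>\tfrac12\},&\gamma\text{ parabolic}.\end{cases}\tag{2.4}$$

### 2.3. Marked Length Spectrum

The following fact is classical. It has a short proof because our groups contain a parabolic element $p$.

**Lemma 1.** *If $l_1=l_2$ on $G$, then $\rho_1$ and $\rho_2$ are conjugate.*

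*Proof.* Work in the upper half-plane, and conjugate so that both $\rho_i(p)$ are $z\mapsto z+1$. Let $c_i(\gamma)$ be the lower left entry of $\rho_i(\gamma)$. The quantity $2\cosh\frac12l_i(p^n\gamma)=|\mathrm{tr}\,\rho_i(\gamma)+nc_i(\gamma)|$ does not depend on $i$. Letting $n\to\infty$ gives $|c_1|=|c_2|$.

Whenever the denominator is nonzero,
$$|\rho_i(\gamma)\infty-\rho_i(\gamma')\infty|=\frac{|c_i(\gamma^{-1}\gamma')|}{|c_i(\gamma)c_i(\gamma')|}.$$
Hence some map $A(x)=\pm x+x_0$ sends $\rho_1(\gamma)\infty$ to $\rho_2(\gamma)\infty$ for all $\gamma$. The Möbius maps $A\rho_1(\gamma)$ and $\rho_2(\gamma)A$ agree on the infinite set $\rho_1(G)\infty$, so they are equal. ∎

### 2.4. Type-Preserving Isomorphisms

We quote one theorem. Its only purpose is to let a single set of generators serve both representations, as it does in [K1, §3.1].

**Theorem (Tukia [T, Theorem 3.3]).** *A type-preserving isomorphism between non-elementary, finitely generated Fuchsian groups is induced by an equivariant homeomorphism of their limit sets.*

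## 3. Extended Schottky Surfaces

**Definition 3** ([DP, K1])**.** The representation $\rho_1$ satisfies the *extended Schottky condition* if $G$ has a finite free basis $\mathcal A$ with the following properties. It has at least two elements, at least one is parabolic, and, acting through $\rho_1$:

- **(C1)** each hyperbolic $h\in\mathcal A$ has compact neighborhoods $C_h,C_{h^{-1}}\subset S^1$ of its attracting and repelling points with $h(S^1\setminus C_{h^{-1}})\subset C_h$;
- **(C2)** each parabolic $p\in\mathcal A$ has a compact neighborhood $C_p\subset S^1$ of its fixed point with $p^n(S^1\setminus C_p)\subset C_p$ for $n\neq0$;
- **(C3)** all these neighborhoods are pairwise disjoint.

In [K1] one asks in addition that $\#\mathcal A\ge3$.

**Lemma 2.** *For each $i=1,2$ there are pairwise disjoint infinite compact sets $X_g\subset S^1$, $g\in\mathcal A$, such that $\rho_i(g^n)X_{g'}\subset X_g$ whenever $g\ne g'$ and $n\ne0$.*

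*Proof.* For $\rho_1$, intersect $C_h\cup C_{h^{-1}}$, respectively $C_p$, with the limit set. The resulting set $X_g$ is infinite because it contains the images under $g^n$, $n\ne0$, of a fixed point of another generator. For $\rho_2$, transport these sets by Tukia's homeomorphism. ∎

### 3.1. Reduced Words

Each $\gamma\neq1$ is uniquely a product of *syllables* $g^n$, with $g\in\mathcal A$ and $n\neq0$, in which neighbors belong to different generators. Call a product of nontrivial elements *reduced* if no syllables merge or cancel in it.

**Lemma 3.** *There is $C\ge1$ such that, for $i=1,2$ and all reduced products $uv$ and $uvw$,*
$$|\ell_i(uv)-\ell_i(u)-\ell_i(v)|\le C,\tag{3.1}$$
$$|\ell_i(uvw)-\ell_i(uv)-\ell_i(vw)+\ell_i(v)|\le Ce^{-\ell_i(v)}.\tag{3.2}$$

*Proof.* Fix $i$, lift $\rho_i$ to $\mathrm{SU}(1,1)$, and drop it from the notation. Let $O_g$ be the set of points $\gamma0$ with $\gamma$ beginning with a power of $g$. These sets are disjoint and do not accumulate inside the disk.

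Suppose that $\gamma_n0\in O_g$ tends to $\xi\in S^1$. After passing to a subsequence, all $\gamma_n$ end with powers of the same generator $g'$, and $\gamma_n^{-1}0$ tends to some $\eta$. Choose a generator $g''\ne g'$ and a point $x\in X_{g''}\setminus\{\eta\}$. Then $\gamma_nx\in X_g$ by Lemma 2, and $\gamma_nx\to\xi$ by (2.1). Thus $\xi\in X_g$.

The $O_g$ therefore have disjoint closures, and their mutual Euclidean distances are at least some $c\in(0,1]$. If $uv$ is reduced, then $u^{-1}0$ and $v0$ lie in different sets $O_g$. Since $|x-y|\le|1-x\bar y|\le2$ in the disk, (2.2) gives
$$c\,|[u][v]|\le|[uv]|\le2\,|[u][v]|.$$
This proves (3.1).

Now put $\zeta=[uvw][v]/([uv][vw])$, so that the left side of (3.2) is $2\big|\log|\zeta|\big|$. The last display gives $|\zeta|\ge c/2$. Together with (2.3), it also gives
$$|\zeta-1|\le\frac{|[u][w]|}{|[uv][vw]|}\le c^{-2}e^{-\ell_i(v)}.$$
As $\big|\log|\zeta|\big|\le(2/c)|\zeta-1|$, we obtain (3.2). ∎

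### 3.2. Domains of Convergence

**Lemma 4.** *Let $Y$ be $G$, or the set of elements of $G$ in which one given syllable does not occur. Then $\{Q_Y<\infty\}$ is open.*

*Proof.* Let $q_n$ be the part of $Q_Y$ coming from elements with $n$ syllables. By (3.1),
$$q_{m+n}(s)\le e^{C\|s\|}q_m(s)\,q_n(s).\tag{3.3}$$
By (2.4), $q_1$ is finite exactly on the open set $U=\bigcap_{g\in\mathcal A}H_g$. So every $q_n$ is finite and continuous on $U$.

If $Q_Y(s_0)<\infty$, then $s_0\in U$ and $e^{C\|s_0\|}q_n(s_0)<1$ for some $n$. This inequality persists near $s_0$. There, $q_{kn+r}\le(e^{C\|s\|}q_n)^kq_r$ shows that $Q_Y$ converges. ∎

## 4. The Manhattan Curve

### 4.1. The Renewal Equation

**Proposition 5.** *Every $s_0\in\mathcal C$ has a convex neighborhood $V$ carrying a convex real analytic function $P$ such that $\Omega\cap V=\{P<0\}$.*

*Proof.* Put $\varepsilon=10^{-4}$ and $R=\|s_0\|+1$, and fix distinct generators $g,h$. Choose a power $t$ of $g$ so long that $m=\min_i\ell_i(t)-2C$ satisfies
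$$2RCe^{-m}\le\varepsilon.$$

**Step 1: cutting at $t$.** Let $Y$ be the set of elements with no syllable equal to $t$. Let $G'$ be the set of nontrivial elements that neither begin nor end with a power of $g$, and put $B=G'\cap Y$. The elements of $G'$ are exactly the reduced products $w_1tw_2\cdots tw_n$ with $n\ge1$ and $w_j\in B$, and this expression is unique. Define $Z_0=1$ and
$$Z_n(s)=\sum_{w_1,\dots,w_n\in B}\exp\big(-s\cdot(\ell(tw_1t\cdots w_nt)-\ell(t))\big).$$

Any $\gamma\ne1$ is moved into $G'$ by attaching $h$ at each end where $\gamma$ has a power of $g$. This map is at most four-to-one and sends $Y\setminus\{1\}$ into $B$. By (3.1), it changes $\ell$ by a bounded amount, as does attaching $t$ at both ends of an element of $G'$. Hence, for real $s$,
$$s\in\Omega\iff\sum_nZ_n(s)<\infty,\qquad\qquad Q_Y(s)<\infty\iff Z_1(s)<\infty.\tag{4.1}$$

**Step 2: the pieces hardly interact.** Given $w_1,\dots,w_n\in B$, put $L_{j,k}=\ell(tw_jt\cdots w_kt)$ and $L_{j,j-1}=\ell(t)$. Define
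$$\lambda(w)=\ell(twt)-\ell(t),\qquad J_{jk}=L_{j,k}-L_{j,k-1}-L_{j+1,k}+L_{j+1,k-1}\quad(j<k).$$
Summing first over $j$ and then over $k$, both sums telescope, and we get
$$L_{1,n}-\ell(t)=\sum_j\lambda(w_j)+\sum_{j<k}J_{jk}.$$

Apply (3.2) to the product $(tw_j)\,v\,(w_kt)$, where $v=tw_{j+1}\cdots w_{k-1}t$, and $v=t$ if $k=j+1$. The word $v$ contains $k-j$ copies of $t$, so $\ell_i(v)\ge(k-j)m$ by (3.1). For complex $s$ with $\|s\|\le R$, it follows that
$$|s\cdot J_{jk}|\le RCe^{-(k-j)m}\le\tfrac12\varepsilon^{k-j}.$$
Writing $f_{jk}=e^{-s\cdot J_{jk}}-1$, we obtain
$$Z_n(s)=\sum_{w_1,\dots,w_n\in B}\ \prod_je^{-s\cdot\lambda(w_j)}\prod_{j<k}(1+f_{jk}),\qquad|f_{jk}|\le\varepsilon^{k-j}.\tag{4.2}$$

**Step 3: $Z_1$ is holomorphic near $s_0$.** For real $s$ with $\|s\|\le R$ and fixed $j$, the product $\prod_{k>j}(1+f_{jk})$ lies in $[\frac12,2]$. So
$$(Z_1/2)^n\le Z_n\le(2Z_1)^n.$$
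By (4.1), $Z_1<2$ at the points of $\Omega$ near $s_0$, and Fatou's lemma gives $Z_1(s_0)\le2$. Since $\Omega$ is open by Lemma 4, we have $s_0\notin\Omega$, and therefore $Z_1(s_0)\ge\frac12$.

By (4.1) and Lemma 4 applied to $Y$, the series $Z_1$ converges in a neighborhood of $s_0$. By Section 2.1, there is a ball $W\subset\{\|s\|\le R\}\subset\mathbb C^2$ centered at $s_0$ on which $Z_1$ is holomorphic and
$$|Z_1(s)|>\tfrac13,\qquad Z_1(\operatorname{Re}s)<3.\tag{4.3}$$

**Step 4: the renewal equation.** Expand
$$\prod_{j<k}(1+f_{jk})=\sum_E\prod_{(j,k)\in E}f_{jk},$$
where $E$ runs over all sets of pairs $1\le j<k\le n$. Call $r\in\{1,\dots,n-1\}$ a *cut* of $E$ if no $(j,k)\in E$ has $j\le r<k$. Let $F_n(s)$ be the part of (4.2) coming from the sets $E$ without cuts. In particular $F_1=Z_1$.

Since $f_{jk}$ depends only on $w_j,\dots,w_k$, the sum over the $w$'s factors at a cut. Sorting the sets $E$ by their first cut, if any, gives
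$$Z_n=\sum_{r=1}^nF_rZ_{n-r}\qquad(n\ge1).\tag{4.4}$$

A set without cuts has $\sum_{(j,k)\in E}(k-j)\ge n-1$. Therefore
$$\sum_{E\text{ without cuts}}\ \prod_{(j,k)\in E}\varepsilon^{k-j}\le(2\varepsilon)^{n-1}\prod_{j<k}\big(1+2^{-(k-j)}\big)\le(2e\varepsilon)^{n-1}\le10^{-3(n-1)}.$$
By (4.2) and (4.3), all the sums above converge absolutely and locally uniformly on $W$. So $F_n$ is holomorphic on $W$, and
$$|F_n(s)|\le3^n\,10^{-3(n-1)}.$$
Thus $F(s,z)=\sum_{n\ge1}F_n(s)z^n$ is holomorphic on $W\times\{|z|<5\}$. Equation (4.4) says that, as power series in $z$,
$$\sum_{n\ge0}Z_n(s)z^n=\frac1{1-F(s,z)}.\tag{4.5}$$

**Step 5: Rouché's theorem.** For $s\in W$ and $|z|=4$,
$$|F(s,z)-Z_1(s)z|\le\sum_{n\ge2}12^n\,10^{-3(n-1)}<\tfrac13<|1-Z_1(s)z|.$$
The function $1-Z_1(s)z$ has exactly one zero in $|z|<4$. Hence $1-F(s,\cdot)$ has exactly one zero $z(s)$ there, and it is simple. By the implicit function theorem $z(s)$ is holomorphic in $s$. It does not vanish, because $F(s,0)=0$.

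Let $s\in V=W\cap\mathbb R^2$. The series (4.5) has radius of convergence $|z(s)|$ and a pole at $z(s)$. So $\sum_nZ_n(s)<\infty$ if and only if $|z(s)|>1$. The function
$$P(s)=-\log|z(s)|=\limsup_{n\to\infty}\tfrac1n\log Z_n(s)$$
is real analytic by the first expression and convex by the second. By (4.1), it is negative exactly on $\Omega\cap V$. ∎

### 4.2. Proof of Main Results

*Proof of Theorem A.* The set $\Omega$ is convex by Section 2.1 and open by Lemma 4. It is nonempty, misses the quadrant $a,b\le0$, and is preserved by adding elements of $D$. Hence $\Omega=\{(y+x,y-x):y>\theta(x)\}$ for a finite convex function $\theta$, which is then continuous.

Let $s_0\in\mathcal C$, and take $P$ from Proposition 5. By continuity, $P$ vanishes on $\mathcal C$ near $s_0$. Also $P(s_0+(y,y))<0$ for small $y>0$, so convexity gives $(\partial_a+\partial_b)P(s_0)<0$. The implicit function theorem now shows that $\theta$ is real analytic.

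Finally, let $s\in D$. Then $rs\in\Omega$ exactly when $r>\delta^s$, so $\delta^ss\in\mathcal C$. This is the only point of $\mathcal C$ on the ray, because an open segment from a point of $\mathcal C$ to a point of $\Omega$ lies in $\Omega$. The remaining assertions follow. ∎

*Proof of Theorem B.* If the representations are conjugate, then $\ell_1-\ell_2$ is bounded and $\Omega=\{a+b>\delta_1\}$.

Suppose now that $\mathcal C$ contains a segment. By analyticity, $\theta$ is affine on all of $\mathbb R$, so $\Omega$ is the half-plane $\{a/\delta_1+b/\delta_2>1\}$. For every $\gamma\ne1$ we have $Q_{\langle\gamma\rangle}\le Q_G$, so $\Omega\subset H_\gamma$. One half-plane can contain another only if their boundaries are parallel. By (2.4), a parabolic $\gamma$ gives $\delta_1=\delta_2$, and each hyperbolic $\gamma$ gives $\delta_1l_1(\gamma)=\delta_2l_2(\gamma)$. Thus $l_1=l_2$, and Lemma 1 applies. ∎

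*Remark.* The existence of a parabolic generator was used only at the end of this proof. For classical Schottky groups, Theorem A holds as proved, and a segment in $\mathcal C$ still forces $\delta_1l_1=\delta_2l_2$. One then concludes with Kim's theorem, as quoted in [K1, §2.3]: Zariski dense Fuchsian representations with proportional marked length spectra are conjugate.

*Proof of Corollary C.* The limit formula is proved in Section 5.1. The chord from $(\delta_1,0)$ to $(0,\delta_2)$ lies in $\overline\Omega$ and meets the diagonal at $(r,r)$, where $r=\delta_1\delta_2/(\delta_1+\delta_2)$. So $\delta^{1,1}\le r$. Equality means that an interior point of the chord lies on $\mathcal C$. By convexity, this happens exactly when the whole chord does. Apply Theorem B. ∎

*Proof of Corollary D.* The set $\Omega$ lies on one side of the tangent line to $\mathcal C$ at $(\delta_1,0)$, and contains $(a,0)$ for $a>\delta_1$. So this line has an equation $a+Ib=\delta_1$, and $\Omega\subset\{a+Ib>\delta_1\}$. Since $(0,\delta_2)\in\overline\Omega$, we get $I\delta_2\ge\delta_1$. Equality holds exactly when the chord above lies in $\mathcal C$, and Theorem B applies. Section 5.2 shows that $I=\mathrm I(S_1,S_2)$. ∎

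## 5. Appendix

### 5.1. The Limit in Corollary C

Fix $s\in D$, and let $N(T)=\#\{\gamma:s\cdot\ell(\gamma)\le T\}$. Since $N(T)\le e^{rT}Q_G(rs)$ for $r>0$, we have $\limsup\frac1T\log N(T)\le\delta^s$.

Fix distinct generators $g,h$. Let $A_n$ consist of the elements that begin with a power of $g$, end with a power of $h$, and satisfy $n\le s\cdot\ell<n+1$. Every $\gamma\ne1$ acquires such a beginning and end after attaching at most two letters. So, as in Step 1, $\limsup\frac1n\log\#A_n=\delta^s$.

If $u$ and a reduced product $uv$ both lie in $A_n$, then $s\cdot\ell(v)\le1+C\|s\|$, which leaves finitely many $v$. Thus a word has at most $K$ initial segments in $A_n$, with $K$ independent of $n$. Products of elements of $A_n$ are reduced, so multiplication $A_n^k\to G$ is at most $K^k$-to-one. By (3.1),
$$N\big(k(n+1+C\|s\|)\big)\ge(\#A_n/K)^k.$$
Hence
$$\liminf_{T\to\infty}\frac1T\log N(T)\ge\frac{\log(\#A_n/K)}{n+1+C\|s\|}.$$
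Taking the upper limit in $n$ finishes the proof. ∎

### 5.2. The Limit in Corollary D

We use the following consequence of the prime geodesic theorem for the single surface $S_1$ [DP]:
$$\#\mathrm{Per}_1(T)=e^{\delta_1T+o(T)}.$$

Call $\gamma$ *cyclically reduced* if the product $\gamma\gamma$ is reduced. For such $\gamma$, applying (3.1) to $\gamma^n$ gives $|l_i(\gamma)-\ell_i(\gamma)|\le C$. All but finitely many primitive classes contain such an element. So for $s\in\Omega$, the sum of $e^{-s\cdot l}$ over the primitive hyperbolic classes converges.

Let $\eta>0$. The vectors $(\eta\mp I,\pm1)$ point into $\Omega$ at $(\delta_1,0)$. So both points $(\delta_1+\beta\eta\mp\beta I,\pm\beta)$ lie in $\Omega$ for some $\beta>0$. Convergence at these two points gives
$$\sum_{\mathrm{Per}_1(T)}e^{\beta|l_2-Il_1|}=O\big(e^{(\delta_1+\beta\eta)T}\big).$$
By Jensen's inequality, the mean of $|l_2-Il_1|$ over $\mathrm{Per}_1(T)$ is at most $\eta T+o(T)$. The mean of $l_1$ is at least $T/3$ for large $T$, since $\#\mathrm{Per}_1(T/2)=o(\#\mathrm{Per}_1(T))$. So the ratio in Corollary D is within $3\eta+o(1)$ of $I$, and $\eta$ was arbitrary. ∎

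### 5.3. Bowen's Formula

Assume $\#\mathcal A\ge3$, and fix $g\in\mathcal A$. In [K1], the Gurevich pressure of the weighted geometric potential $-a\tau-b\kappa$ is
$$P_\sigma(s)=\lim_{n\to\infty}\frac1n\log\sum_\gamma e^{-s\cdot l(\gamma)},$$
where $\gamma$ runs over the cyclically reduced elements with $n$ syllables whose first syllable is $g$.

**Corollary E.** *The function $P_\sigma$ is real analytic on $U=\bigcap_{g'\in\mathcal A}H_{g'}$, is infinite elsewhere, and has zero set $\mathcal C$. In particular, for $s\in D$, the function $r\mapsto P_\sigma(rs)$ is infinite for $r\le\frac1{2(a+b)}$, is analytic for larger $r$, and vanishes exactly at $r=\delta^{a,b}$.*

*Proof.* Any $\gamma\neq1$ extends to a cyclically reduced word $gg'\gamma g''$ with $g',g''\in\mathcal A$. So $P_\sigma=\lim\frac1n\log q_n$, with $q_n$ as in Lemma 4 for $Y=G$. This limit is infinite off $U$, and finite and convex on $U$.

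By (3.3) and Fekete's lemma, $q_n\ge e^{-C\|s\|}e^{nP_\sigma}$. Hence $\sum_nq_n(s)e^{-cn}$ converges exactly when $c>P_\sigma(s)$. In particular $\Omega=\{P_\sigma<0\}$. Step 3 shows that $\mathcal C\subset U$, so continuity and convexity give $\{P_\sigma=0\}=\mathcal C$.

For analyticity, append the number of syllables to $\ell$ as a third coordinate. It is additive on reduced products, so it satisfies (3.1) and contributes nothing to $J_{jk}$. The set $U$ is replaced by the open set $U\times\mathbb R$. The proofs of Lemma 4 and Proposition 5 therefore apply unchanged to the convergence domain $\{(s,c):c>P_\sigma(s)\}\subset\mathbb R^3$. As in the proof of Theorem A, the resulting function $P$ has $\partial_cP<0$ on the graph of $P_\sigma$, and the implicit function theorem applies. ∎

## References

[Be] H. Berbee, *Chains with infinite connections: uniqueness and Markov representation*, Probab. Theory Related Fields 76 (1987), 243–253.

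[BCK] H. Bray, R. Canary, L.-Y. Kao, *Pressure metrics for deformation spaces of quasifuchsian groups with parabolics*, arXiv:2006.06184.

[BCKM] H. Bray, R. Canary, L.-Y. Kao, G. Martone, *Counting, equidistribution and entropy gaps at infinity with applications to cusped Hitchin representations*, arXiv:2102.08552.

[BS] D. Brydges, T. Spencer, *Self-avoiding walk in 5 or more dimensions*, Comm. Math. Phys. 97 (1985), 125–148.

[Bu] M. Burger, *Intersection, the Manhattan curve, and Patterson–Sullivan theory in rank 2*, Internat. Math. Res. Notices (1993), 217–225.

[CO] M. Cassandro, E. Olivieri, *Renormalization group and analyticity in one dimension: a proof of Dobrushin's theorem*, Comm. Math. Phys. 80 (1981), 255–269.

[CT1] S. Cantrell, R. Tanaka, *The Manhattan curve, ergodic theory of topological flows and rigidity*, arXiv:2104.13451.

[CT2] S. Cantrell, R. Tanaka, *Invariant measures of the topological flow and measures at infinity on hyperbolic groups*, arXiv:2206.02282.

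[DOP] F. Dal'Bo, J.-P. Otal, M. Peigné, *Séries de Poincaré des groupes géométriquement finis*, Israel J. Math. 118 (2000), 109–124.

[DP] F. Dal'Bo, M. Peigné, *Groupes du ping-pong et géodésiques fermées en courbure −1*, Ann. Inst. Fourier 46 (1996), 755–799.

[K1] L.-Y. Kao, *Manhattan curves for hyperbolic surfaces with cusps*, arXiv:1801.09826.

[K2] L.-Y. Kao, *Pressure metrics and Manhattan curves for Teichmüller spaces of punctured surfaces*, arXiv:1904.12429.

[KOZ] D. M. Kim, H. Oh, A. Zimmer, *Strict concavity of the growth indicator function for relatively Anosov groups*, arXiv:2607.13760.

[L] S. P. Lalley, *Regenerative representation for one-dimensional Gibbs states*, Ann. Probab. 14 (1986), 1262–1271.

[NS] B. Nica, J. Špakula, *Strong hyperbolicity*, Groups Geom. Dyn. 10 (2016), 951–964.

[RW] E. Reyes, T. Wang, *Regularity of Manhattan manifolds and exact dimensionality for relatively Anosov groups*, arXiv:2607.13730.

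[Sh] R. Sharp, *The Manhattan curve and the correlation of length spectra on hyperbolic surfaces*, Math. Z. 228 (1998), 745–750.

[T] P. Tukia, *On isomorphisms of geometrically finite Möbius groups*, Publ. Math. IHÉS 61 (1985), 171–214.
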